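# Hardy–Littlewood–Sobolev systems of arbitrary real orders: an exact shooting alternative and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Li proved that a second-order system has a positive entire solution whenever its Dirichlet problem has no solution on any ball. He deduced existence for critical and supercritical Hardy–Littlewood–Sobolev (HLS) systems of even order. We extend both theorems to all real orders. For cyclic power systems with possibly different orders in $[2,n)$, we prove the converse implication, the existence of a sharp critical hypersurface, and uniqueness of the radial solution on it. We also show that radial uniqueness fails in the supercritical range when the order and the dimension are large.

## 1. Introduction

Let $n\ge3$ and let $I_\alpha=(-\Delta)^{-\alpha/2}$ be the Riesz potential. We study
$$u_i=I_{\alpha_i}\big(|x|^{a_i}F_i(u)\big)\quad\text{in }\mathbb R^n,\qquad 0<\alpha_i<n,\quad a_i>-\alpha_i,\quad 1\le i\le L. \tag{1}$$
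Solutions are continuous and satisfy the equations at every point. The main example is the HLS system
$$u=I_\alpha(|x|^av^p),\qquad v=I_\alpha(|x|^bu^q),\qquad p,q>0,\quad a,b>-\alpha. \tag{2}$$
Its critical hyperbola is the zero set of
$$D(p,q)=\frac{n+a}{p+1}+\frac{n+b}{q+1}-(n-\alpha).$$

### Known results

**The shooting alternative.** Call $F\ge0$ *non-degenerate* if for every nonzero $\xi\in\partial[0,\infty)^L$ there is an $i$ with $\xi_i=0<F_i(\xi)$. Li [Li] treated $\alpha_i=2$, $a_i=0$, with $F$ continuous, non-degenerate and Lipschitz in the interior. He showed that if no ball carries a positive radial Dirichlet solution, then a positive entire solution exists. Villavert [V] added weights, and Cheng and Li [CL] allowed certain sign-changing $F$, which we do not consider. These proofs use second-order ODEs. Converses are known for two second-order power equations [BG, MNP].

**Existence for (2) when $D\le0$.**

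- For even $\alpha$, see [SZ, LGZ, Li], and [BG, V] for $a,b>-2$. For the weighted scalar equation see [NY].
- For $a=b=0$ and $D=0$, existence for every $\alpha$ is due to Lieb [Lb].
- For $\alpha<2$, $a=b=0$, $p,q>1$ and $D<0$, it is due to Cheng, Gui and Hu [CGH]. See [ACGW] for the scalar equation.
- Li, Lu and Zhang [LLZ] proved it for $1\le\alpha<2$. For $\alpha<1$ they proved it when $\frac1{p+1}+\frac1{q+1}>1-\alpha$, and showed that it can fail for large positive weights.

**Nonexistence when $D>0$.** Following [O, MW], system (2) has no positive solution if $D>0$ and either $1<\alpha<n$ [Le, Theorem 1.5], or $\alpha<2$ and $pq>1$ [LLZ, Theorem 1.2].

**Uniqueness.** For $2\le\alpha<n$, $a=b=0$ and $D=0$, Lu [Lu] proved that *finite-energy* solutions are unique up to symmetries. Cheng, Huang and Li [CHL, §§3, 4.2] asked whether all radial critical solutions have finite energy. They also asked whether all radial supercritical solutions are related by scaling.

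To my knowledge, supercritical existence for (2) was open for non-even $\alpha>2$. No sharp criterion was known for general unequal orders or longer cycles, where the variational structure is lost.

### New results

For radial $f\ge0$, $s=\alpha/2$ and $0<R\le\infty$, put
$$G^\alpha_Rf(r)=\int_0^{R^2}(\tau-r^2)_+^{s-1}H_f(\tau)\,d\tau,\qquad H_f(\tau)=\frac{1}{4^s\Gamma(s)^2}\int_0^1(1-z)^{s-1}z^{\frac n2-1}f(\sqrt{\tau z})\,dz, \tag{3}$$
where $x_+^{s-1}=0$ for $x\le0$. Then $G_\infty^\alpha=I_\alpha$ (see §2).

For $R<\infty$, this is the radial Dirichlet Green operator of $(-\Delta)^s$ in $B_R$. Indeed, $G_R^\alpha f$ vanishes outside $B_R$ and to order $s$ at the boundary, and the omitted functions $(\tau-|x|^2)_+^{s-1}$, $\tau>R^2$, are $s$-harmonic in $B_R$ [AJS]. For $s=1$, (3) is the usual formula $\int_r^R\rho^{1-n}\int_0^\rho y^{n-1}f(y)\,dy\,d\rho$. We therefore define the radial Dirichlet problem as
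$$u_i=G_R^{\alpha_i}\big(r^{a_i}F_i(u)\big),\qquad R<\infty. \tag{4}$$
A solution of (4) is called positive if all its components are positive in $B_R$.

**Theorem 1.** *Let $F:[0,\infty)^L\to[0,\infty)^L$ be continuous. For each $i$ with $\alpha_i<2$, assume that $a_i\le0$ and that $F_i$ is nondecreasing in each variable. For every $m>0$ there is a continuous, radial, nonincreasing $u\ge0$ with $\sum_iu_i(0)=m$ that either solves (4) for some $R$, or satisfies*
$$u_i=c_i+I_{\alpha_i}\big(|x|^{a_i}F_i(u)\big),\qquad c=\lim_{|x|\to\infty}u,\qquad F(c)=0.$$
*If $F$ is non-degenerate, then $u$ is positive. If moreover $F(\xi)\ne0$ for all positive $\xi$ with $\sum\xi_i\le m$, then $c=0$.*

The case $\alpha_i=2$, $a_i=0$ gives Theorems 1 and 2 of [Li] without the Lipschitz hypothesis.

Next consider cyclic systems, with indices modulo $L\ge1$:
$$u_i=I_{\alpha_i}\big(|x|^{a_i}u_{i+1}^{p_i}\big),\qquad \mathbf p=(p_1,\dots,p_L)\in(0,\infty)^L. \tag{5}$$
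Put $\beta_i=\alpha_i+a_i>0$, $d_i=n-\alpha_i$ and $P=\prod p_i$. If $P>1$, the equations $\theta_i=p_i\theta_{i+1}-\beta_i$ have a unique solution $\theta$, and it is positive. The *rescalings* $\lambda^{\theta_i}u_i(\lambda x)$ preserve (5).

Let $\mathcal E$ be the set of $\mathbf p$ for which (5) has a positive radial solution. Let $\Sigma$ be its boundary in $(0,\infty)^L$. Call a positive radial solution *fast* if every $\log u_i$ is concave in $\log r$ and $|x|^{a_i}u_{i+1}^{p_i}=O(|x|^{-n-\delta})$ at infinity for some $i$ and some $\delta>0$. Vectors are ordered componentwise.

**Theorem 2.** *Let $2\le\alpha_i<n$ for all $i$.*

1. *$\mathbf p\in\mathcal E$ if and only if the corresponding problem (4) has no positive solution for any $R$.*
2. *$\mathcal E$ is nonempty and closed in $(0,\infty)^L$. If $\mathbf p\in\mathcal E$ and $\mathbf p'\ge\mathbf p$, then $\mathbf p'\in\mathcal E$.*
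3. *$\mathbf p\in\Sigma$ if and only if there is a fast solution. In that case every positive radial solution is a rescaling of it.*
4. *Every ray $\{\lambda\mathbf p:\lambda>0\}$ meets $\Sigma$ exactly once, and $\Sigma$ is a Lipschitz graph in the coordinates $\log p_i$. If all $a_i=0$, it contains the point $p_i=(n+\alpha_i)/(n-\alpha_{i+1})$.*

For example, the system with orders $2k$ and $2l$, corresponding to $(-\Delta)^ku=v^p$, $(-\Delta)^lv=u^q$, has a sharp critical curve for radial solutions. We have no formula for $\Sigma$ in general. For (2) we identify it.

**Theorem 3.** *Let $2\le\alpha<n$, or let $0<\alpha<2$ and $a,b\le0$. If $D(p,q)\le0$, then (2) has a positive radial solution tending to $0$ at infinity. If $p=q$ and $a=b$, one can take $u=v$.*

*If $\alpha\ge2$, then $\mathcal E=\{D\le0\}$. On $\{D=0\}$ the positive radial solution is then unique up to rescaling, and $\int|x|^bu^{q+1}+\int|x|^av^{p+1}<\infty$.*

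Combine this with the nonexistence theorems quoted above and with the elementary fact that solutions require $pq>1$ (see after Lemma 8). **For every real $\alpha\in(0,n)$ and all $p,q>0$, the unweighted HLS system has a positive solution if and only if $\frac1{p+1}+\frac1{q+1}\le\frac{n-\alpha}n$.** The proofs of Theorems 1–4 do not use those nonexistence theorems.

Theorem 3 answers the first question of [CHL] for $\alpha\ge2$. The second has a negative answer.

**Theorem 4.** *Let $p>1$ and $N\in\mathbb N$. For every sufficiently large integer $s$, and then every sufficiently large $n$, the equation $(-\Delta)^su=u^p$ in $\mathbb R^n$ has an $N$-parameter family of distinct smooth positive radial solutions with*
$$u(0)=1,\qquad u=I_{2s}(u^p),\qquad u\asymp(1+|x|)^{-2s/(p-1)}.$$
*No two of them are related by scaling.*

**Methods and credit.** Theorem 1 replaces the initial value problem by a fixed point problem in which the radius is an unknown. Theorem 2 uses the log-concavity of the radial Riesz kernel, which appears in [XZZ, Lemma 5.2]; total positivity of order two is also the tool of [Lu]. We treat the slopes $-ru_i'/u_i$ as fronts of an order-preserving bistable system. We adapt the sliding method of [BN], and Proposition 10 is inspired by the exclusion of split fronts in [FZ]. Theorem 4 was suggested by Kozlov's non-power solutions of high-order Emden–Fowler ODEs [K].

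We also use Prékopa's theorem: marginals, and hence convolutions, of log-concave functions are log-concave.

## 2. Proof of Theorem 1

Put $d=n-\alpha$. Substituting $\tau=e^{2y}/z$ in (3) gives
$$G^\alpha_\infty f(e^t)=\int_{\mathbb R}k(t-y)e^{\alpha y}f(e^y)\,dy,\qquad k(t)=\frac{2}{4^s\Gamma(s)^2}\int_0^1z^{\frac d2-1}(1-z)^{s-1}(1-ze^{2t})_+^{s-1}dz. \tag{6}$$
A change of variable shows that
$$k(t)=e^{-dt}k(-t). \tag{7}$$
For $|x|<1$, the mean of $|x-\omega|^{-d}$ over the unit sphere is ${}_2F_1(\frac d2,1-s;\frac n2;|x|^2)$. By Euler's integral, $k$ is therefore the radial kernel of $I_\alpha$ for $t<0$. That kernel also satisfies (7), so $G_\infty^\alpha=I_\alpha$. This factorization is classical [R].

The function $G_R^\alpha f$ is nonincreasing if $s\ge1$. For $s<1$ it is nonincreasing whenever $f$ is, because then $H_f$ is nonincreasing and
$$G_R^\alpha f(r)=\int_0^\infty y^{s-1}\big(H_f1_{(0,R^2)}\big)(r^2+y)\,dy.$$
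In both cases, dominated convergence shows that $I_\alpha f(0)<\infty$ implies $I_\alpha f(r)\to0$ as $r\to\infty$.

**Lemma 5.** *Let $a>-\alpha$, $0\le\varphi_j\le M$ and $0<R_j\le\infty$. Suppose that $u^j=G^\alpha_{R_j}(r^a\varphi_j)$ satisfies $u^j(0)\le m$. Then $(u^j)$ is locally equicontinuous on $[0,\infty)$.*

*If $R_j\to R\in(0,\infty]$, $\varphi_j\to\varphi$ a.e. and $u^j\to u$, then $u=c+G_R^\alpha(r^a\varphi)$ for a constant $c\ge0$. If $R<\infty$, then $c=0$.*

*Proof.* We have $H_{r^a\varphi_j}(\tau)\le C\tau^{a/2}$. For finite $\rho$, the map $r\mapsto(\tau-r^2)_+^{s-1}\tau^{a/2}$ is continuous into $L^1(0,\rho^2)$. Indeed, the integral over $(0,\delta)$ is at most $C\delta^{s+a/2}$ uniformly in $r$, and on $(\delta,\rho^2)$ we use continuity of translations. So the parts of (3) with $\tau<\rho^2$ are equicontinuous.

The remaining part $q_j\ge0$ has $q_j(0)\le m$. Since $|(1-r^2/\tau)^{s-1}-1|\le Cr^2/\rho^2$ for $\tau\ge\rho^2$ and $r\le\rho/2$,
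$$|q_j(r)-q_j(0)|\le Cmr^2/\rho^2\qquad(r\le\rho/2).$$
As $\rho$ is arbitrary, this gives local equicontinuity.

If $R<\infty$, pass to the limit by dominated convergence. If $R=\infty$, then $u-G_\rho^\alpha(r^a\varphi)=\lim q_j$ is nonnegative and obeys the last estimate. Now let $\rho\to\infty$. ∎

*Proof of Theorem 1.* Fix $\varepsilon\in(0,1)$ and define $\bar R$ by $\sum_iG_{\bar R}^{\alpha_i}(\varepsilon r^{a_i})(0)=m$. Let $\mathcal K$ be the set of continuous nonincreasing $u:[0,\infty)\to[0,\infty)^L$ with $\sum u_i(0)=m$ that vanish on $[\bar R,\infty)$. It is closed and convex in the supremum norm.

For $u\in\mathcal K$, the function
$$R\mapsto\sum_iG_R^{\alpha_i}\big(r^{a_i}(F_i(u)+\varepsilon)\big)(0)$$
is continuous and strictly increasing from $0$. It equals $m$ at a unique $R(u)\le\bar R$, which depends continuously on $u$. The map
$$u\mapsto\Big(G^{\alpha_i}_{R(u)}\big(r^{a_i}(F_i(u)+\varepsilon)\big)\Big)_i$$
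sends $\mathcal K$ into itself by the monotonicity noted above. It is continuous and compact by Lemma 5. Schauder's theorem gives a fixed point $u^\varepsilon$.

Since $F$ is bounded on $[0,m]^L$, the radii $R(u^\varepsilon)$ are bounded away from $0$. Let $\varepsilon\to0$ along a subsequence and apply Lemma 5. If the radii have a finite limit, we obtain (4). Otherwise $u_i=c_i+I_{\alpha_i}(r^{a_i}F_i(u))$, and hence $u\to c$ at infinity. Finiteness at the origin means $\int_0^\infty r^{\alpha_i+a_i-1}F_i(u)\,dr<\infty$. This forces $F(c)=0$.

By (3), each $u_i$ is either positive in $B_R$ (with $B_\infty=\mathbb R^n$) or identically zero. In the latter case $F_i(u(0))=0$. Since $u(0)\ne0$, non-degeneracy excludes zero components. It also excludes nonzero boundary zeros of $F$, which gives the last assertion. ∎

## 3. Logarithmic variables

In §§3–6 we regard radial functions as functions of $t=\log r$. By (6), system (5) becomes
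$$u_i=k_i*\big(e^{\beta_it}u_{i+1}^{p_i}\big).$$

A *family* is a tuple $u_i=k_i*f_i$ with nonzero *sources* $0\le f_i\in L^1(\mathbb R)$. Its *coefficients* for $\mathbf p$ are defined by
$$f_i=\chi_i\,e^{\beta_it}u_{i+1}^{p_i}.$$
A family is *lower* if all $\chi_i$ are positive and nondecreasing. It is *truncated* if all $\chi_i$ are bounded, nonincreasing, and zero for large $t$. Solutions have $\chi_i\equiv1$, so they are lower families.

**Lemma 6.** *If (4), with $F_i=u_{i+1}^{p_i}$, has a positive nonincreasing solution $\omega$, then $w_i=I_{\alpha_i}(r^{a_i}\omega_{i+1}^{p_i})$ is a truncated family.*

*Proof.* The coefficients are $(\omega_{i+1}/w_{i+1})^{p_i}\le1$, and they vanish for $r\ge R$. It remains to show that $\omega_i/w_i$ is nonincreasing for $r<R$. There
$$\omega_i=\int_0^{R^2}(\tau-r^2)_+^{s-1}H\,d\tau,\qquad w_i-\omega_i=\int_{R^2}^\infty(\tau-r^2)^{s-1}H\,d\tau,$$
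with $s=\alpha_i/2$ and $H\ge0$. If $s<1$, the first function is nonincreasing and the second is nondecreasing. If $s\ge1$, the same is true after dividing both by $(R^2-r^2)^{s-1}$. ∎

**Until the end of §5, all orders are at least $2$.** Then every solution of (4) is nonincreasing.

After the substitution $z=e^x$, the integrand defining $k$ in (6) is log-concave in $(x,t)$. So $k$ is log-concave. It is positive and nonincreasing, with $k(-\infty)<\infty$. Together with (7), this shows that
$$\kappa=-k'/k\ \text{ is nondecreasing},\qquad\kappa(-\infty)=0,\qquad\kappa(+\infty)=d.$$
We use right derivatives where necessary. For nonzero $0\le f\in L^1$, define the continuous function
$$Sf(t)=-\big(\log(k*f)\big)'(t)=\frac{\int\kappa(t-y)k(t-y)f(y)\,dy}{\int k(t-y)f(y)\,dy}.$$
Then $0\le Sf\le d$ and $Sf(-\infty)=0$. If $f>0$ near $-\infty$, then $Sf>0$ everywhere. We call $Sf$ the *slope* of $k*f$, and write $S_i$ when the kernel is $k_i$.

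**Lemma 7.** *Let $f,g\ge0$ be nonzero and integrable.*

**(a)** *If $g=hf$ with $h$ nonincreasing, then $Sg\ge Sf$. If $f>0$ and equality holds at one point, then $h$ is constant.*

*In (b) and (c), assume $g\le Ce^{\beta y}$ for some $\beta>0$, and let $0\le\varepsilon\le\beta/2$.*

**(b)** *If $g$ is positive and log-concave, then $S(e^{-\varepsilon y}g)\le Sg+\varepsilon$.*

**(c)** *If $g=O(e^{-(d+\delta)y})$ at $+\infty$ for some $\delta>0$, then $Sg(+\infty)=d$ and $S(e^{-\varepsilon y}g)\le Sg+\varepsilon\eta$. Here $\eta$ is a bounded function, independent of $\varepsilon$, with $\eta(\pm\infty)=0$.*

*Proof.* (a) The difference $Sg(t)-Sf(t)$ is a positive multiple of
$$\iint_{y<y'}\big[\kappa(t-y)-\kappa(t-y')\big]\big[h(y)-h(y')\big]\,k(t-y)k(t-y')f(y)f(y')\,dy\,dy'.$$
Both brackets are nonnegative. If $h$ is not constant, both are positive when $-y$ and $y'$ are large.

(b) For $t'>t$, the ratio $g(t'-x)/g(t-x)$ is nondecreasing in $x$. The same symmetrization then shows that
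$$\frac{e^{\varepsilon t}\,\big(k*(e^{-\varepsilon y}g)\big)(t)}{(k*g)(t)}=\frac{\int e^{\varepsilon x}k(x)g(t-x)\,dx}{\int k(x)g(t-x)\,dx}$$
is nondecreasing in $t$. Take the logarithmic derivative.

(c) Let $\mu_t$ be the probability measure proportional to $k(t-y)g(y)\,dy$. Since $0\le\kappa\le d$, the ratio $k(t-y)/k(t)$ lies between $1$ and $e^{dy}$. So, uniformly in $t$, the density of $\mu_t$ lies between $c\min(1,e^{dy})g$ and $C\max(1,e^{dy})g$. Dominated convergence gives $Sg(+\infty)=d$. Moreover,
$$S(e^{-\varepsilon y}g)(t)-Sg(t)=\frac{\int\big(\kappa(t-y)-Sg(t)\big)(e^{-\varepsilon y}-1)\,d\mu_t}{\int e^{-\varepsilon y}\,d\mu_t}.$$
The denominator is bounded below, so this is at most $\varepsilon\eta(t)$ with
$$\eta(t)=C\int|\kappa(t-y)-Sg(t)|\,|y|\max(e^{-\beta y/2},e^{dy})\,g(y)\,dy.$$
This function is bounded and tends to $0$ at $\pm\infty$, again by dominated convergence. ∎

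**Lemma 8.** *Let $u$ be a positive radial solution of (5), with slopes $\sigma_i$, and put $\Theta_i=\sup\sigma_i$.*

**(a)** *$P>1$, $u_i\le Ce^{-\theta_it}$, and $\theta_i<d_i$.*

**(b)** *$\Theta_i\le\min\{d_i,\ p_i\Theta_{i+1}-\beta_i\}$, with equality if all components are log-concave.*

**(c)** *A log-concave solution is either fast or has $\Theta=\theta$.*

*Proof.* (a) The components are bounded and nonincreasing. Integrating over $(t-1,t)$ gives
$$u_i(t)\ge ce^{\beta_it}u_{i+1}(t)^{p_i}. \tag{8}$$
Going around the cycle, $u_i^{1-P}\ge ce^{B_it}$, where $B_i=\beta_i+p_i\beta_{i+1}+\cdots>0$ has $L$ terms. Since $u_i$ is bounded, $P>1$. As $B_i=(P-1)\theta_i$, we get $u_i\le Ce^{-\theta_it}$.

By (7),
$$e^{d_it}u_i(t)\ge c\int_{-\infty}^te^{(d_i+\beta_i)y}u_{i+1}^{p_i}\,dy.$$
Hence $\theta_i\le d_i$. Suppose that $\theta_i=d_i$. Then $e^{\theta_it}u_i\ge c$ for $t\ge0$, and (8) gives the same bound for every component. The integrand above equals $(e^{\theta_{i+1}y}u_{i+1})^{p_i}$, so the right side is unbounded. The left side is bounded, a contradiction.

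(b) The source $f_i$ belongs to $W^{1,1}$, and $-u_i'=k_i*\big((p_i\sigma_{i+1}-\beta_i)f_i\big)$. This proves the inequality.

In the log-concave case, $\Theta_j=\sigma_j(+\infty)$ for all $j$. If $0\le\mu<\min\{d_i,p_i\Theta_{i+1}-\beta_i\}$, then $e^{\mu y}f_i\in L^1$ and $k_i(x)\le Ce^{-\mu x}$. So $u_i\le Ce^{-\mu t}$, and $\Theta_i\ge\mu$.

(c) If $p_i\Theta_{i+1}-\beta_i>d_i$ for some $i$, then $f_i=O(e^{-(d_i+\delta)t})$. This is the decay required of a fast solution. Otherwise $\Theta_i=p_i\Theta_{i+1}-\beta_i$ for all $i$, so $\Theta=\theta$. ∎

For any orders, and without radial symmetry, (8) holds with $u_i(t)$ replaced by the minimum of $u_i$ over $|x|\le e^t$. So $P>1$ is always necessary for a positive solution of (5).

## 4. A comparison principle

**Proposition 9.**

**(a)** *A lower family and a truncated family cannot exist for the same $\mathbf p$.*

**(b)** *Let $u$ be a positive radial solution for $\mathbf p$, and let $w$ be a fast solution for $\mathbf p'\ge\mathbf p$. Then $\mathbf p'=\mathbf p$, and $u$ is a rescaling of $w$.*

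*Proof.* We treat both parts together. In (a), suppose that $u$ is lower and $w$ is truncated. Let $f_i,\sigma_i$ be the sources and slopes of $u$, and let $g_i,\tilde\sigma_i$ be those of $w$.

In both cases the coefficients of $w$ for $\mathbf p$ are bounded and nonincreasing; in (b) they are $w_{i+1}^{p_i'-p_i}$. In particular $g_i\le Ce^{\beta_iy}$. After a cyclic relabelling, Lemma 7(c) applies to $g_1$. Each other $g_i$ satisfies the hypothesis of Lemma 7(b) or 7(c).

*Step 1: behaviour at infinity.* We claim that
$$\sup\sigma_i\le\tilde\sigma_i(+\infty)\quad\text{for all }i. \tag{9}$$
In (a), the right side is $d_i$. In (b), it is $d_1$ for $i=1$. Lemma 8(b), applied to both $u$ and $w$, carries (9) from $i+1$ to $i$.

For $\nu\in\mathbb R$ put
$$Z_i^\nu(t)=\sigma_i(t-\nu)-\tilde\sigma_i(t),\qquad\varepsilon_i(\nu)=\sup_t\big(Z_i^\nu(t)\big)_+.$$
Let $\delta>0$. By (9) and $\sigma_i(-\infty)=0$, there is $T$ such that $Z_i^\nu(t)\le\delta$ whenever $t\ge T$ or $t\le\nu-T$. Hence $\varepsilon_i$ is continuous, and $\varepsilon_i(\nu)\to0$ as $\nu\to+\infty$.

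*Step 2: reduction to a compact interval.* The quotient $g_i/f_i(\cdot-\nu)$ is the product of a nonnegative nonincreasing function and $\big(w_{i+1}/u_{i+1}(\cdot-\nu)\big)^{p_i}$. The latter has logarithmic derivative $p_iZ^\nu_{i+1}$. Therefore
$$e^{-p_i\varepsilon_{i+1}(\nu)y}\,g_i(y)/f_i(y-\nu)\quad\text{is nonincreasing in }y. \tag{10}$$
Fix $\varepsilon_*=\min_i\beta_i/(2p_i)$, and suppose that $\max_i\varepsilon_i(\nu)\le\varepsilon_*$. Lemma 7 gives
$$Z_i^\nu\le S_i\big(e^{-p_i\varepsilon_{i+1}y}g_i\big)-S_ig_i\le p_i\varepsilon_{i+1}\eta_i.$$
Here the $\eta_i$ are bounded and independent of $\nu$, and $\eta_1(\pm\infty)=0$.

Thus $\varepsilon_i\le C\varepsilon_{i+1}$ for every $i$, and so $Z_1^\nu\le C'\varepsilon_1\eta_1$. Choose $M$ with $C'\eta_1\le\frac12$ outside $[-M,M]$. If $Z_1^\nu\le0$ on $[-M,M]$, then $\varepsilon_1\le\varepsilon_1/2$. We have proved:
$$\max_i\varepsilon_i(\nu)\le\varepsilon_*\ \text{ and }\ Z_1^\nu\le0\text{ on }[-M,M]\quad\Longrightarrow\quad\varepsilon_i(\nu)=0\text{ for all }i. \tag{11}$$

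*Step 3: sliding.* Let $\mathcal N$ be the closed set of $\nu$ at which all $\varepsilon_i$ vanish. Since $\tilde\sigma_1>0$ and $\sigma_1(-\infty)=0$, (11) shows that $\mathcal N$ contains all large $\nu$. It is bounded below, because $Z_1^\nu(\nu)\to\sigma_1(0)>0$ as $\nu\to-\infty$.

Let $\nu_*=\min\mathcal N$. Then $Z_1^{\nu_*}$ vanishes somewhere in $[-M,M]$, since otherwise (11) would apply to slightly smaller $\nu$. By (10) and Lemma 7(a), $g_1/f_1(\cdot-\nu_*)$ is constant. In (a) this is impossible, because $g_1$ is nonzero and vanishes near $+\infty$.

In (b), the quotient is a constant multiple of
$$w_2^{p_1'-p_1}\cdot\big(w_2/u_2(\cdot-\nu_*)\big)^{p_1}.$$
Both factors are positive and nonincreasing, so both are constant. Hence $p_1'=p_1$ and $Z_2^{\nu_*}\equiv0$. Repeating this around the cycle gives $\mathbf p'=\mathbf p$ and $w_i=c_iu_i(\cdot-\nu_*)$. The equations force $\log c_i=p_i\log c_{i+1}+\beta_i\nu_*$. Since $P>1$, we get $c_i=e^{-\theta_i\nu_*}$. ∎

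## 5. Proof of Theorem 2

**Part 1.** If $\mathbf p\in\mathcal E$, then Lemma 6 and Proposition 9(a) exclude Dirichlet solutions. The converse follows from Theorem 1, since $F_i=u_{i+1}^{p_i}$ is non-degenerate and vanishes only at $0$. The same argument proves:
$$\text{if there is a lower family for }\mathbf p,\text{ then }\mathbf p\in\mathcal E. \tag{12}$$

**Part 2.** A solution for $\mathbf p$ is a lower family for every $\mathbf p'\ge\mathbf p$, with coefficients $u_{i+1}^{p_i-p_i'}$. So $\mathbf p'\in\mathcal E$ by (12).

Next take the sources $f_i=\min(e^{\beta_it},e^{-t})$. They are log-concave, so the slopes $\sigma_i=S_if_i$ are positive and nondecreasing. The logarithmic derivative of $\chi_i$ is $p_i\sigma_{i+1}$ for $t<0$, and $p_i\sigma_{i+1}-1-\beta_i$ for $t>0$. By (12), $\mathcal E$ contains every $\mathbf p$ with $p_i\ge(1+\beta_i)/\sigma_{i+1}(0)$ for all $i$.

Finally let $\mathcal E\ni\mathbf p^j\to\mathbf p$. Rescale the solutions so that their components sum to $1$ at the origin. Lemma 5 gives a nonzero limit $u_i=c_i+I_{\alpha_i}(r^{a_i}u_{i+1}^{p_i})$. If $c_{i+1}>0$, the $i$-th integral diverges, so $c=0$. If one component vanished identically, all would. Hence $u$ is positive and $\mathbf p\in\mathcal E$.

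The main step for parts 3 and 4 is the following.

**Proposition 10.** *If $\mathbf p\in\Sigma$, there is a fast solution.*

*Proof. Step 1: log-concave cut-off solutions.* We first show that for any $\mathbf p\notin\mathcal E$ with $P>1$, there are $T\in\mathbb R$ and positive log-concave $v_i$ with
$$v_i=k_i*\big(1_{t<T}\,e^{\beta_it}v_{i+1}^{p_i}\big),\qquad\sum_iv_i(-\infty)=1. \tag{13}$$
By part 1 and Lemma 6, there is a truncated family $w$. Say its sources vanish for $t\ge T$. Start from $v_i^{(0)}\equiv1$ and define
$$v_i^{(l+1)}=c_{i,l}\,k_i*\big(1_{t<T}\,e^{\beta_it}(v^{(l)}_{i+1})^{p_i}\big),$$
with $c_{i,l}$ chosen so that $v_i^{(l+1)}(-\infty)=1$.

These functions are log-concave. By induction and Lemma 7(a), both $v_i^{(l+1)}/v_i^{(l)}$ and $w_i/v_i^{(l)}$ are nonincreasing. Hence
$$v_i^{(l)}\ge v_i^{(l+1)}\ge w_i/w_i(-\infty).$$
The limit is positive and log-concave, and it solves the equations in (13) up to positive constant factors. Since $P\ne1$, we can remove these factors by multiplying the components by constants. A rescaling, which shifts $T$, gives the normalization.

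*Step 2: a log-concave entire solution.* Now let $\mathbf p\in\Sigma\subset\mathcal E$, so that $P>1$. Choose $\mathbf p^j\notin\mathcal E$ with $\mathbf p^j\to\mathbf p$, and let $v^j,T_j$ satisfy (13) for $\mathbf p^j$. The normalization bounds $T_j$ below. By Lemma 5, a subsequence of $v^j$ converges locally uniformly in $r\in[0,\infty)$ to some $u\ne0$.

If a subsequence of $T_j$ were bounded, dominated convergence would make $u$ a truncated family for $\mathbf p$. This contradicts Proposition 9(a). So $T_j\to\infty$. As in part 2, $u$ is a positive solution of (5), and it is log-concave.

Suppose that $u$ is not fast. By Lemma 8(c), its slopes increase to $\theta_i$. We derive a contradiction.

*Step 3: a differential inequality.* Since $0<\theta_i<d_i$, the numbers $m_i=\int e^{\theta_ix}k_i(x)\,dx$ are finite. Define $A_i>0$ by $A_i=m_iA_{i+1}^{p_i}$, and set
$$K_i=e^{\theta_it}k_i/m_i,\qquad U_i=e^{\theta_it}u_i/A_i,\qquad\phi=\log U_1.$$
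Then $\int K_i=1$ and $U_i=K_i*U_{i+1}^{p_i}$.

For large $j$, define $K_i^j,U_i^j,\phi_j$ in the same way from $\mathbf p^j$ and $v^j$. They satisfy the same equations with the cut-off $1_{t<T_j}$. The functions $\phi,\phi_j$ are concave and $C^1$, and $\phi_j\to\phi$ locally uniformly.

Suppose that $U_1\le e^{\ell}$ for an affine function $\ell$ of slope $\lambda$. Inserting this in equations $L,L-1,\dots,1$ gives $U_1\le e^{P\ell+\Lambda(\lambda)}$, where
$$\Lambda(\lambda)=\sum_{i=1}^Lp_1\cdots p_{i-1}\,\log\int K_i(x)\,e^{-p_i\cdots p_L\lambda x}\,dx.$$
The function $\Lambda$ is smooth on a small interval $[-\lambda_0,\lambda_0]$, and $\Lambda(0)=0$. Taking $\ell$ tangent to $\phi$ at $t$ yields
$$(P-1)\phi(t)+\Lambda(\phi'(t))\ge0\qquad\text{whenever }|\phi'(t)|\le\lambda_0. \tag{14}$$
The cut-off only decreases the integrals. So (14) also holds for $\phi_j$, with $P_j\to P$ and $\Lambda_j\to\Lambda$.

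By assumption $\phi'$ decreases to $0$, and $\phi$ is bounded above by Lemma 8(a). So $\phi$ increases to a finite limit $c_\infty$. Letting $t\to\infty$ in the equations gives $c_\infty=Pc_\infty$, so $c_\infty=0$. Thus $U_1\le1$ and $U_1\not\equiv1$. Since all $K_i$ are positive, the equations give $\phi<0$ everywhere.

*Step 4: the case $\Lambda'(0)\le0$.* Here $\Lambda(\lambda)\le C\lambda^2$ on $[0,\lambda_0]$. By (14), $\phi'\ge c\sqrt{-\phi}$ for large $t$. Then $(\sqrt{-\phi})'\le-c/2$ for all large $t$, which is impossible.

*Step 5: the case $\Lambda'(0)>0$.* Choose $\lambda\in(-\lambda_0,0)$ with $\Lambda(\lambda)<0$ and $\lambda>\theta_1-d_1$. The source of $v_1^j$ is supported in $t\le T_j$, so
$$\phi_j'(t)\le\theta_1^j-\kappa_1(t-T_j). \tag{15}$$
Also $\phi_j'(-\infty)=\theta_1^j>0$. Hence $\phi_j'$ takes the value $\lambda$ for large $j$. At such a point, (14) gives $\phi_j\ge2c$ for some $c>0$ independent of $j$.

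Let $t_j<t_j'$ be the first points at which $\phi_j$ equals $c$ and $2c$. Since $\phi_j\le\theta_1^jt+C$ and $\phi_j\to\phi<0$ locally uniformly, we have $t_j\to\infty$. For each fixed $t_0$, concavity gives
$$0\le\phi_j'\le\phi_j(t_0)-\phi_j(t_0-1)\qquad\text{on }[t_0,t_j'].$$
The right side tends to $\phi(t_0)-\phi(t_0-1)$, which is arbitrarily small for large $t_0$. Therefore $t_j'-t_j\to\infty$, and $\phi_j(t_j+\cdot)\to c$ locally uniformly.

By (15) at $t_j'$ and $\kappa_1(+\infty)>\theta_1$, the differences $t_j'-T_j$ are bounded above. So $T_j-t_j\to\infty$. Fatou's lemma in equation $L$ now gives
$$\liminf_jU_L^j(t_j+t)\ge e^{p_Lc}\quad\text{for every }t.$$
Continuing through equations $L-1,\dots,1$ gives $e^c\ge e^{Pc}$. This contradicts $c>0$ and $P>1$. ∎

**Part 3.** For $\mathbf p\in\Sigma$, existence and uniqueness follow from Propositions 10 and 9(b). Conversely, suppose that $\mathbf p$ has a fast solution. By Proposition 9(b), no other point below $\mathbf p$ lies in $\mathcal E$. So $\mathbf p\in\Sigma$.

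**Part 4.** By Lemma 8(a) and the proof of part 2, $\lambda\mathbf p\notin\mathcal E$ for small $\lambda$, and $\lambda\mathbf p\in\mathcal E$ for large $\lambda$. So the ray meets $\Sigma$. It does so only once, because Proposition 9(b) shows that distinct points of $\Sigma$ are not comparable.

For $x\in\mathbb R^L$ with $\sum x_i=0$, define $\psi(x)$ by $(e^{x_i+\psi(x)})_i\in\Sigma$. The monotonicity in part 2 gives $|\psi(x)-\psi(x')|\le|x-x'|_\infty$.

Finally, $I_\alpha(1+r^2)^{-(n+\alpha)/2}$ is a constant multiple of $(1+r^2)^{-(n-\alpha)/2}$ [Lb]. So, at the stated exponents, suitable multiples of $(1+r^2)^{-d_i/2}$ form a fast solution. ∎

## 6. Proof of Theorem 3

Let $(w_1,w_2)$ be either the truncated family of Lemma 6 for system (2), with any $\alpha\in(0,n)$, or a fast solution with $\alpha\ge2$. Its sources are
$$g_1=\chi_1e^{(\alpha+a)t}w_2^p,\qquad g_2=\chi_2e^{(\alpha+b)t}w_1^q.$$
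We derive a Pohozaev identity. By (7) and Tonelli's theorem, for every $h\in\mathbb R$,
$$\int e^{dt}w_1(t+h)g_2(t)\,dt=e^{-dh}\int e^{dt}w_2(t-h)g_1(t)\,dt. \tag{16}$$
Let $E>0$ be the common value at $h=0$. It is finite, since the $w_i$ are bounded and $e^{dt}g_i\in L^1$ for at least one $i$.

We may differentiate (16) at $h=0$. For a fast solution this follows from $|w_i'|\le d\,w_i$. For the family of Lemma 6, $e^{dt/2}g_i$ is bounded, integrable and of bounded variation, and $e^{dt/2}k\in L^1$. Hence $e^{dt/2}w_i\in W^{1,1}(\mathbb R)$, which suffices. We obtain
$$\int e^{dt}w_1'g_2\,dt+\int e^{dt}w_2'g_1\,dt=-(n-\alpha)E.$$
The first integrand is $\frac1{q+1}e^{(n+b)t}\chi_2\,(w_1^{q+1})'$, and the second is analogous. Integration by parts gives
$$D(p,q)\,E=\frac1{q+1}\int e^{(n+b)t}w_1^{q+1}\,(-d\chi_2)+\frac1{p+1}\int e^{(n+a)t}w_2^{p+1}\,(-d\chi_1). \tag{17}$$
In the fast case there are no boundary terms, because $e^{(n+b)t}w_1^{q+1}$ and $e^{(n+a)t}w_2^{p+1}$ lie in $W^{1,1}$.

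For the truncated family the right side of (17) is positive. So if $D\le0$, there is no positive nonincreasing Dirichlet solution. Theorem 1 then gives a positive radial solution of (2) tending to $0$. For $p=q$ and $a=b$, apply Theorem 1 with $L=1$ and use (17) with $w_1=w_2$.

Now let $\alpha\ge2$. For a fast solution the right side of (17) vanishes, so $\Sigma\subset\{D=0\}$. Every point of $\mathcal E$ equals $\lambda\mathbf p$ for some $\mathbf p\in\Sigma$ and $\lambda\ge1$, and $D$ is strictly decreasing along rays. Hence $\mathcal E=\{D\le0\}$ and $\Sigma=\{D=0\}$. Uniqueness follows from Theorem 2(3), and both energy integrals equal $|S^{n-1}|E<\infty$. ∎

## 7. Proof of Theorem 4

We use the variable $\xi=|x|^2$ and perturb from $n=\infty$. Put $\vartheta=s/(p-1)$, so that $p\vartheta=\vartheta+s$. Let $Z$ be a $\mathrm{Beta}(n/2,s)$ random variable, with $n>2p\vartheta$, and define
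$$Wf(\xi)=\int_\xi^\infty\frac{(\tau-\xi)^{s-1}}{(s-1)!}f(\tau)\,d\tau,\qquad M_nf(\xi)=\frac{\mathbb E f(Z\xi)}{\mathbb E Z^{-p\vartheta}}.$$
By (3), $I_{2s}$ is a positive multiple of $WM_n$. After multiplying $u$ by a constant, it suffices to solve $u=WM_n(u^p)$.

Let $Q(\lambda)=\prod_{j=0}^{s-1}(\vartheta+j+\lambda)$. For $\operatorname{Re}\lambda>-\vartheta$,
$$W(1+\xi)^{-\vartheta-s-\lambda}=(1+\xi)^{-\vartheta-\lambda}/Q(\lambda). \tag{18}$$
Thus $u_0=Q(0)^{1/(p-1)}(1+\xi)^{-\vartheta}$ satisfies $u_0=W(u_0^p)$.

*Step 1: characteristic roots.* Fix $p$ and let $s\to\infty$. Then $\sum_{j<s}(\vartheta+j)^{-1}\to\log p$ and $\sum_{j<s}(\vartheta+j)^{-2}\to0$. Hence $Q(\lambda)/Q(0)\to p^\lambda$ locally uniformly in $\mathbb C$.

The equation $p^\lambda=p$ has the roots $1+2\pi il/\log p$, $l\in\mathbb Z$. By Hurwitz's theorem, for all large $s$ the equation
$$Q(\lambda)=pQ(0) \tag{19}$$
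has at least $N+1$ distinct roots with real part greater than $\frac12$. Note that $\lambda=1$ is always a root. Fix such an $s$, and choose $\gamma\in(0,\frac12)$ that is not the real part of any root.

*Step 2: the perturbation.* Let $X$ and $Y$ be the Banach spaces of continuous real functions on $[0,\infty)$ with norms $\sup(1+\xi)^{\vartheta+\gamma}|f|$ and $\sup(1+\xi)^{\vartheta+s+\gamma}|f|$. The map $\mathcal R(h)=(u_0+h)^p-u_0^p$ is $C^1$, with bounded derivative, from a small ball of $X$ into $Y$. For $u=u_0+h$ the equation reads
$$\Phi_n(h):=h-WM_n\mathcal R(h)-W(M_n-1)u_0^p=0.$$
We claim that $\Phi_n\to\Phi_\infty:=\mathrm{id}-W\mathcal R$ in $C^1$ on that ball as $n\to\infty$.

If $\|f\|_Y\le1$, then $|Wf|+(1+\xi)|(Wf)'|\le C(1+\xi)^{-\vartheta-\gamma}$. Also $W[f(z\,\cdot)](\xi)=z^{-s}(Wf)(z\xi)$. With $c=\vartheta+s+2$ and $0<z\le1$, the mean value theorem gives
$$\|W[f(z\,\cdot)]-Wf\|_X\le C(1-z)z^{-c},\qquad\|u_0^p(z\,\cdot)-z^{-p\vartheta}u_0^p\|_Y\le C(1-z)z^{-c}.$$
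For the second bound we used $(1+z\xi)^{-p\vartheta}=z^{-p\vartheta}(z^{-1}+\xi)^{-p\vartheta}$ and $\gamma<1$. As $n\to\infty$,
$$\mathbb E\big[(1-Z)Z^{-c}\big]=\frac{B(\frac n2-c,s+1)}{B(\frac n2,s)}\to0,\qquad\mathbb EZ^{-p\vartheta}\to1.$$
So $\|WM_n-W\|_{Y\to X}\to0$ and $\|(M_n-1)u_0^p\|_Y\to0$. This proves the claim.

*Step 3: the linearization.* Let
$$\mathcal Lh=\Phi_\infty'(0)h=h-pQ(0)\,W\big[(1+\xi)^{-s}h\big].$$
Write $h=(1+\xi)^{-\vartheta-\gamma}\psi(y)$ with $y=\log(1+\xi)$. Then $\mathcal L$ becomes the operator
$$\psi\mapsto\psi-\int_0^\infty J(x)\,\psi(\cdot+x)\,dx,\qquad J(x)=\frac{pQ(0)}{(s-1)!}(1-e^{-x})^{s-1}e^{-(\vartheta+\gamma)x},$$
on $C_b[0,\infty)$. Its symbol $1-pQ(0)/Q(\gamma+i\omega)$ has no zero for real $\omega$. By Wiener's lemma, the same formula defines an invertible operator on $C_b(\mathbb R)$. Its value at $y$ involves only values of $\psi$ on $[y,\infty)$. Extending a right-hand side to $\mathbb R$, solving and restricting therefore shows that $\mathcal L$ is onto.

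The kernel of $\mathcal L$ has finite dimension $m$, since its elements solve a linear ODE of order $s$. By (18), it contains the real and imaginary parts of $(1+\xi)^{-\vartheta-\lambda}$ for every root of (19) with $\operatorname{Re}\lambda>\gamma$. So $m\ge N+1$. It also contains $(1+\xi)^{-\vartheta-1}$, which is nonzero at $0$. We can therefore choose a bounded linear map $\Pi:X\to\mathbb R^m$ that is bijective on $\ker\mathcal L$ and has first coordinate $h(0)$.

*Step 4: conclusion.* The map $(\Phi_\infty,\Pi)$ vanishes at $0$ and has invertible derivative there. By Step 2 and the contraction principle, for all large $n$ and all small $\zeta\in\mathbb R^m$ there is a unique small $h_\zeta$ with
$$\Phi_n(h_\zeta)=0,\qquad\Pi h_\zeta=\zeta.$$
It depends continuously on $\zeta$, and we may assume $|h_\zeta|\le u_0/2$.

Taking $\zeta_1=0$ gives an $(m-1)$-parameter family of distinct positive solutions $u_0+h_\zeta\asymp(1+\xi)^{-\vartheta}$, all with the same value at the origin. After multiplication by a common constant they solve $u=I_{2s}(u^p)$. By elliptic regularity they are smooth solutions of $(-\Delta)^su=u^p$. A common rescaling gives $u(0)=1$. A nontrivial rescaling changes $u(0)$, so no two are related by scaling. ∎
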